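# CHAINS OF RANDOMIZATIONS ON A LATTICE: WHICH ONES RANDOMIZE COMPLETELY?

Claude

*Autonomous unpublished manuscript*

The units of a $d$-dimensional array are randomized in a chain of rounds. Each round permutes them independently within lines, planes or other subarrays parallel to the axes. For every fixed chain, we find the limiting total variation distance from complete randomization as the sides of the array grow, at arbitrary relative rates. The limit is either $1$ or $2\Phi(\sqrt{r/8})-1$, where $r$ is an integer that can be read from the order of the rounds. In particular, in every dimension $d$, the least number of rounds along lines that gives complete randomization in the limit is $2d$. The method is to decompose the functions on the symmetric group into strata and to follow efficiency factors along the chain in each stratum.

**1. Introduction.** This paper asks when a chain of restricted randomizations is as good as one complete randomization. We require the law of the whole permutation to be nearly uniform, not just the positions of a few units.

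EXAMPLE 1 (A rack of samples). Samples are stored in a three-dimensional rack. In one pass, a robot chooses direction 1, 2 or 3, and permutes the samples at random within every line in that direction. The five passes $12321$ form a Beneš network [2], so they can produce every arrangement. Do they produce the arrangements with nearly equal probabilities? Would $123231$ or $123123$ be better?

In two dimensions this is the square lattice shuffle of Håstad [8]. His corrected bound for the distance from uniformity after $t$ iterations on $n$ units is $O(n^{1-s/4}(\log n)^{s/2})$, where $s=\lfloor (t-1)/2\rfloor$. This tends to zero when $t\ge11$. Balle, Bell and Gascón [1] use that shuffle in private data analysis, where the number of rounds is a principal cost. At the other extreme, the array with all sides equal to two gives the Thorp shuffle. It was recently shown that $1600d$ rounds suffice there as $d\to\infty$, while counting gives the lower bound $2d-O(1)$ [12, 13]. For large arrays of dimension $d\ge3$, we know of no determination of the number of rounds needed, or of the effect of their order. We settle both questions.

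Our approach resembles that of Brien and Bailey [3], whose terminology we use. They evaluate a chain of randomizations by decomposing a vector space into orthogonal pieces. Each link is described by efficiency factors, in the sense of James and Wilkinson [9], and under structure balance these factors multiply along the chain. We decompose the functions of the permutation itself. In the stratum that concerns pairs of units, the chain can be evaluated by multiplying explicit factors. In the other strata balance fails, and we bound the factors for two halves of the chain separately.

Several ideas are borrowed. Fourier analysis of shuffles goes back to Diaconis and Shahshahani [5]. Extracting a limit from the low strata follows Janson [10] and Teyssier [15], and the separate treatment of sparse and dense strata follows Eberhard, Manners and Mrazović [6]. Row and column symmetry has been used to bound shuffles in irreducible representations in [13, 14]. Section 7 is in the same spirit, and uses the tensor-power techniques of [4, 11]. The standard representation theory that we need is in [7].

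Section 2 states the result and applies it to Example 1. Section 3 defines the strata, and Section 4 evaluates the stratum for pairs. Section 5 gives bounds for a chain that uses every direction, and Section 6 composes two such chains. Section 7 deals with the high strata, and Section 8 completes the proof. Throughout, the dimension and the chain are fixed; we make no claim when they grow.

**2. Evaluating a chain on a lattice.** Write $[d]=\{1,\dots,d\}$, where $d\ge2$. The set of *units* is $\Omega=[m_1]\times\cdots\times[m_d]$. For $A\subseteq[d]$ put $m_A=\prod_{i\in A}m_i$. Put $n=|\Omega|$ and $m=\min_i m_i$. An *$A$-class* is a maximal set of units that agree in all coordinates outside $A$. It has $m_A$ units.

A *chain* is a sequence $w=(A_1,\dots,A_\ell)$ of nonempty proper subsets of $[d]$. In round $t$, independent uniform permutations are applied within all the $A_t$-classes. Let $f$ be the density of the resulting permutation of $\Omega$ with respect to the uniform distribution. Its total variation distance from that distribution is $\Delta=\frac12\mathrm E|f-1|$.

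All limits are taken as $m\to\infty$, with no relation assumed between the $m_i$. The letter $C$ denotes constants that depend only on $d$ and $\ell$.

DEFINITION 1. The chain is a *cover* if $A_1\cup\dots\cup A_\ell=[d]$. An index $t$ is a *pivot* if $(A_1,\dots,A_t)$ and $(A_t,\dots,A_\ell)$ are both covers. A nonempty proper subset $I$ of $[d]$ is *closed* if the rounds whose sets meet $I$ are consecutive and all their sets are contained in $I$.

THEOREM 2.1. *Let $w$ be a chain, and let $\Phi$ be the standard normal distribution function.*

(a) *If $w$ has no pivot, then $\Delta\to1$.*

(b) *If $w$ has a pivot and exactly $r$ closed sets, then $\mathrm Ef^2\to e^{r/2}$. Moreover, under the uniform distribution, $f$ converges in law to $\exp(G-r/4)$, where $G$ is normal with mean $0$ and variance $r/2$.*

(c) *In the situation of* (b), *$\Delta\to2\Phi(\sqrt{r/8})-1$. Thus $\Delta\to0$ if and only if $w$ has a pivot and no closed set.*

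COROLLARY 2.1. *Among chains of rounds along lines, the least length for which $\Delta\to0$ is $2d$. It is attained by $1,\dots,d,1,\dots,d$. For the Beneš order $1,\dots,d,\dots,1$, the limit is $2\Phi(\sqrt{(d-1)/8})-1$.*

PROOF. In a shorter chain some direction $i$ is used at most once, so either there is no pivot or $\{i\}$ is closed. In the cyclic chain, $d$ is a pivot, and any interval containing both uses of one direction contains all directions. In the Beneš order, the closed sets are $\{i,\dots,d\}$ for $2\le i\le d$. □

EXAMPLE 1 (Continued). Table 1 compares some chains for the rack. The last line shows that three rounds suffice if overlapping planes can be shuffled.

TABLE 1
*Limiting distances for Example 1*

| chain | has a pivot | closed sets | limit of $\Delta$ |
|---|---|---|---|
| $1212313$ | no | | 1 |
| $12321$ | yes | $\{3\},\{2,3\}$ | 0.383 |
| $12312$ | yes | $\{3\}$ | 0.276 |
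| $123231$ | yes | $\{2,3\}$ | 0.276 |
| $123123$ | yes | none | 0 |
| $\{1,2\},\{2,3\},\{1,2\}$ | yes | none | 0 |

PROOF OF THEOREM 2.1(a). If $w$ is not a cover, then some coordinate of a given unit never changes. This event has uniform probability at most $1/m$.

Otherwise, let $t$ be least such that $(A_1,\dots,A_t)$ is a cover. Some direction $i$ is unused before round $t$, and some direction $j$ is unused from round $t$ onwards. Since $i\in A_t$, we have $i\ne j$. Classify the units by their initial $i$-coordinate and their final $j$-coordinate. These are two of their coordinates just before round $t$, so every cell of the classification has exactly $c=n/(m_im_j)$ units.

Take any permutation with this property, and exchange the images of two units that differ in both classifications. There are $nc(m_i-1)(m_j-1)/2$ ways to do so. The result has two overfull cells, so at most $(c+1)^2$ exchanges restore the property. Hence the property has uniform probability at most $2(c+1)^2/\{nc(m_i-1)(m_j-1)\}$, which tends to zero. □

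**3. Structure on the symmetric group.** Let $\mathbf P_A$ be the average of the permutations that preserve every $A$-class. It is a symmetric idempotent in every orthogonal representation of $\mathrm{Sym}(\Omega)$. The chain is represented by
$$\mathbf T=\mathbf P_{A_\ell}\cdots\mathbf P_{A_1}.$$
We call the squared singular values of $\mathbf T$ its *efficiency factors*. For two rounds, they are the canonical efficiency factors of [9]. The norm of a matrix is its Hilbert–Schmidt norm unless stated otherwise. Functions on $\mathrm{Sym}(\Omega)$ have the $L^2$ norm for the uniform distribution.

For a partition $\lambda$ of $n$, let $W_\lambda$ be the irreducible module, $\dim\lambda$ its dimension, and $\mathbf T^\lambda$ the action of $\mathbf T$ on it. The *level* of $\lambda$ is $n-\lambda_1$. *Stratum $k$* is spanned by the matrix entries of the modules of level $k$. By Fourier inversion, the component of $f$ in stratum $k$ satisfies
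$$f_k(\sigma)=\sum_{\lambda_1=n-k}\dim\lambda\,\operatorname{tr}(\mathbf T^\lambda\sigma^{-1}),\qquad \|f_k\|^2=\sum_{\lambda_1=n-k}\dim\lambda\,\|\mathbf T^\lambda\|^2. \tag{3.1}$$
If $\lambda=(n-k,\nu)$, then the hook length formula gives
$$\dim\lambda\le\binom nk\dim\nu, \tag{3.2}$$
and the ratio of the two sides tends to $1$ for fixed $k$.

Let $X_k$ be the set of $k$-tuples of distinct units. For $\psi\in\mathbb R^{\Omega^k}$, let $\partial_i\psi$ be the sum of $\psi$ over its $i$th argument. Let $H_k$ consist of those $\psi$ supported on $X_k$ for which every $\partial_i\psi$ is zero, and let $\Pi_k$ project onto $H_k$.

LEMMA 3.1. *Suppose that $2k\le n$. As a module for $\mathrm{Sym}(\Omega)\times S_k$,*
$$H_k\cong\bigoplus_{\nu\vdash k}W_{(n-k,\nu)}\otimes W_\nu .$$
*Its orthogonal complement in $\mathbb R^{\Omega^k}$ contains only levels less than $k$. If $\psi$ is supported on $X_k$, then*
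$$\|\psi-\Pi_k\psi\|^2\le(n-2k+1)^{-1}\sum_i\|\partial_i\psi\|^2 .$$

PROOF. By Pieri's rule, $\mathbb R^{X_k}$ is the sum of the $W_\lambda\otimes W_\nu$ for which $\lambda/\nu$ is a horizontal strip of size $n-k$. Regard $\mathbb R^{X_k}$ as the functions of an ordering of $\Omega$ that depend only on its first $k$ places. On this space,
$$\sum_i\partial_i^\top\partial_i=k+\sum_{i\le k<s}(i\;s).$$
The sum of all transpositions acts on an irreducible module as the sum of the contents of its boxes. So the eigenvalue on $W_\lambda\otimes W_\nu$ is
$$k+\sum_c(c-1-\nu'_c)-\binom{n-k}2,$$
where $c$ runs over the columns met by the strip and $\nu'$ is the conjugate of $\nu$.

If $\lambda_1=n-k$, this is zero. Otherwise the strip omits some columns numbered at most $k$, and uses equally many numbered above $n-k$. The eigenvalue is then at least $n-2k+1$. Finally, tuples with a repeated entry contribute only levels less than $k$. □

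**4. Structure for pairs of units.** Let $e_A$ be the function on $X_2$ which indicates that two units lie in one $A$-class. For nonempty proper $A$, subtract the mean from $e_A$ and normalize, to obtain a unit vector $u_A$ in $H_2$. The normalizing constant is asymptotic to $(nm_A)^{1/2}$. Put $u_{[d]}=0$. Since $e_Ae_B=e_{A\cap B}$, the nonzero $u_A$ are asymptotically orthonormal.

These vectors span the part of $H_2$ fixed by $\prod_i\mathrm{Sym}([m_i])$. The $i$th factor of this group commutes with every $\mathbf P_A$, and is absorbed by $\mathbf P_A$ when $i\in A$. Hence, for a cover, $\mathbf T\Pi_2$ is a linear combination of the matrices $u_Au_B^\top$.

Consider separately pairs in different $B$-classes and pairs in the same $B$-class. This gives
$$\mathbf P_Be_A=\frac{e_{A\cup B}}{m_{B\setminus A}}-\frac{m_{B\setminus A}-1}{m_{B\setminus A}(m_B-1)}\,e_B .$$
Thus $\mathbf P_Bu_A=u_A$ if $B\subseteq A$, and otherwise
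$$\mathbf P_Bu_A=\frac{1+o(1)}{\sqrt{m_{B\setminus A}}}\,u_{A\cup B}-\frac{1+o(1)}{\sqrt{m_Am_B}}\,u_B. \tag{4.1}$$
Call the two terms an *extension* and a *restart*. For closed $I$, put $v_I=u_{[d]\setminus I}$, and put $\mathbf N=\sum_Iv_Iv_I^\top$.

THEOREM 4.1. *If $w$ has a pivot, then $\|n\mathbf T\Pi_2-\mathbf N\|\to0$.*

PROOF. Expand $\mathbf Tu_A$ by (4.1). In each term, the restarts cut $w$ into segments $w_0,\dots,w_s$, of which only $w_0$ may be empty. Let $B_j$ be the union of the sets in $w_j$, with $A$ adjoined when $j=0$. The term vanishes unless every $B_j$ is proper, which forces $s\ge1$. Multiplying the factors along the chain shows that it is then
$$(-1)^s\{1+o(1)\}\Big(\frac{m_A}{m_{B_0}}\cdot\frac1{m_{B_0}m_{B_s}\prod_{0<j<s}m_{B_j}^2}\Big)^{1/2}u_{B_s}.$$

Suppose that direction $i$ lies in no $B_j$ with $0<j<s$. If $i\notin B_s$, then $i$ is used only in $w_0$. The pivot then lies in $w_0$, so $B_0=[d]$, which is excluded. Similarly, $i\notin B_0$ is impossible. Therefore every $m_i$ occurs to the power $-2$ or lower in the bracket.

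The coefficient is thus $o(1/n)$ unless all these powers equal $-2$. In that case $A=B_0$, and the directions of each middle segment lie in no other $B_j$. There is a middle segment because $B_0$ is proper. There is only one, because each must contain the pivot. So $s=2$, the set $I=B_1$ is closed, and $A=B_2=[d]\setminus I$. Conversely, each closed set gives exactly one such term, with coefficient asymptotic to $1/n$. □

EXAMPLE 1 (Continued). Table 2 is the asymptotic decomposition table for the Beneš order. Each closed set gives one source with efficiency factor about $n^{-2}$. The weight $\dim\lambda\sim n^2/2$ in (3.1) makes these sources just visible in $f$.

TABLE 2
*Decomposition of $H_2$ for the chain $12321$*

| source | d.f. | eff. |
|---|---|---|
| same line in direction 1 | 1 | $\sim n^{-2}$ |
| same plane in directions 1, 2 | 1 | $\sim n^{-2}$ |
| other patterns of agreement | 4 | $o(n^{-2})$ |
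| Residual | $n^2-3n-5$ | 0 |

**5. Structure for a single cover.** In this section $w$ is a cover and $1\le k\le n/2$. Put
$$\eta=\sqrt{k/n},\qquad \zeta=1/k+1/m+k/n .$$

A *path* is a list $(x;\xi_1,\dots,\xi_\ell)$, with $x\in\Omega$ and $\xi_t\in\prod_{i\in A_t}[m_i]$. It starts at $x$, and round $t$ overwrites the coordinates in $A_t$ by $\xi_t$. Thus it *uses* one $A_t$-class in round $t$. A uniform path has a uniform position at each time, and its final position is independent of its start. Two paths *collide* if they have the same position at one of the times $0,\dots,\ell$.

For a family $z=(z_1,\dots,z_k)$ of paths, put $g(z)=0$ if two of them collide. Otherwise, let $g(z)$ be the product, over all rounds and classes, of
$$\frac{b^\alpha}{b(b-1)\cdots(b-\alpha+1)}\le e^\alpha,$$
where $b$ is the size of the class and $\alpha$ is the number of paths using it. Let the $z_i$ be independent and uniform, with tuples $x$ of starts and $y$ of final positions. The probability that the chain takes $x\in X_k$ to $y$ is
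$$p(x,y)=n^{-k}\,\mathrm E[g(z)\mid x,y]\le e^{\ell k}n^{-k}. \tag{5.1}$$
This formula holds for all $k\le n$. Define
$$\tilde g(z)=\sum_{S\subseteq[k]}(-1)^{k-|S|}g(z_S),$$
where $z_S$ is the subfamily indexed by $S$ and $g(z_\emptyset)=1$. Let $\mathbf A_k$ have $(y,x)$-entry $n^{-k}\mathrm E[\tilde g\mid x,y]$. A term with $i\notin S$ depends on neither $x_i$ nor $y_i$. Hence $\mathbf A_k=\mathbf T$ and $\mathbf A_k^\top=\mathbf T^\top$ on $H_k$. Also $\|\mathbf A_k\|^2\le\mathrm E\tilde g^2$.

For two paths, put
$$\kappa_{ij}=1[z_i,z_j\text{ collide}]+\sum_t\frac{1[z_i,z_j\text{ use the same class in round }t]}{m_{A_t}} .$$
Then $\kappa_{ij}\le\ell+1$ and $\mathrm E[\kappa_{ij}\mid z_j]\le(2\ell+1)/n$. For a map $\tau:[k]\to[k]$ without fixed points, put $\kappa_\tau=\prod_i\kappa_{i\tau(i)}$.

LEMMA 5.1. *For every $z$, we have $\tilde g(z)^2\le C^k\sum_\tau\kappa_\tau$. The sum of $\mathrm E\kappa_\tau$ over the maps whose graph has $c$ components is at most $C^k\eta^{2(k-c)}$. Consequently $\|\mathbf A_k\|^2\le\mathrm E\tilde g^2\le(C\eta)^k$.*

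PROOF. Let $\Gamma$ be a gamma variable of shape $b+1$, and put $U=b/\Gamma$. Then $\mathrm EU^\alpha=b^\alpha/\{b\cdots(b-\alpha+1)\}$ for $\alpha\le b$. We first show that
$$\mathrm E\,U^a|U-1|^s\le e^{a+s}\big(3\sqrt{(a+s)/b}\big)^s\qquad(a+s\le b). \tag{5.2}$$
Assume that $s\ge1$. The left side equals $\mathrm EU^{a+s}\cdot\mathrm E|1-\Gamma'/b|^s$, where $\Gamma'$ has shape $b'=b+1-a-s$. For $|\theta|\le1/2$ we have $\mathrm Ee^{\theta(\Gamma'-b')}\le e^{b\theta^2}$. Taking $\theta=\pm\frac12\sqrt{s/b}$ gives $\mathrm E|\Gamma'-b'|^s\le2(sb)^{s/2}$. Since $0\le b-b'\le\sqrt{(a+s)b}$, (5.2) follows.

Fix $z$. For each class $L$ in each round, let $\alpha_L$ be the number of paths using it. Take independent variables $U_L$, distributed as above with $b=|L|$ if $\alpha_L\ge2$, and equal to $1$ otherwise. Let $V_i$ be the product of the $U_L$ along $z_i$. Let $J$ index the paths that collide with no other. Then
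$$\tilde g(z)=\sum_S\pm\,\mathrm E\Big[\prod_{i\in S}V_i\prod_{i\in J}(V_i-1)\Big],$$
where $S$ runs over the collision-free subsets of $[k]\setminus J$.

Write each $V_i-1$ as a telescoping sum of $\ell$ terms, each being one factor $U_L-1$ times the earlier factors of $V_i$. Every resulting expectation factorizes over the classes. Since $S\cup J$ is collision-free, the exponents in class $L$ satisfy $a+s\le\min(|L|,\alpha_L)$. A factor $U_L-1$ is zero unless $\alpha_L\le2(\alpha_L-1)$. So (5.2) gives
$$\tilde g(z)^2\le C^k\prod_{i\in J}\ \sum_{L\text{ used by }z_i}\frac{\alpha_L-1}{|L|}\le C^k\prod_{i=1}^k\sum_{j\ne i}\kappa_{ij}.$$
The last step uses $\sum_{j\ne i}\kappa_{ij}\ge1$ for $i\notin J$. Expanding the product proves the first assertion.

Each component of the graph of $\tau$ contains one cycle. Choose a root on each cycle, bound its factor by $\ell+1$, and integrate the remaining forest from the leaves. This gives $\mathrm E\kappa_\tau\le C^kn^{-(k-c)}$.

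There are at most $2^k$ choices of roots and $k^{k-c}$ choices of images for the other indices. These determine the components, after which there are at most $2^k$ choices of images for the roots. This proves the second assertion. The third follows because $c\le k/2$. □

We shall *tilt* the distribution of $z$ by the density $\kappa_\tau/\mathrm E\kappa_\tau$. Under this tilt, different components of $\tau$ are independent. Each individual path remains uniform, because $\kappa_\tau$ is unchanged when the same translation is applied to every path.

Lemma 5.1 alone would give only $\|f_k\|^2\le C^k$ for two covers. The next result supplies the additional factor that makes the strata summable.

THEOREM 5.1. *Suppose that $w$ is a cover but $(A_1,\dots,A_{\ell-1})$ is not. If $\lambda$ has level $k$, then $\|\mathbf T^\lambda\|^2\le(C\eta\,\zeta^{1/416})^k$.*

PROOF. For $\pi\in S_k$, form $z^\pi$ from $z$ by giving path $i$ the start $x_{\pi(i)}$. The final positions are unchanged. Put
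$$K(z)=|\tilde g(z)|\,1[x,y\in X_k],\qquad \beta=\mathrm E_z\{\mathrm E_\pi K(z^\pi)\}^2,$$
where $\pi$ is uniform.

Let $\lambda=(n-k,\nu)$. The projector onto the $\nu$-isotypic part for $S_k$ is $\dim\nu\,\mathrm E_\pi\chi_\nu(\pi)\pi$, and $|\chi_\nu|\le\dim\nu$. Compose this projector with the restriction of $\mathbf A_k$ to $X_k\times X_k$. By Lemma 3.1 and Jensen's inequality,
$$\dim\nu\,\|\mathbf T^\lambda\|^2\le(\dim\nu)^4\beta .$$
Lemma 5.1 also gives $\dim\nu\,\|\mathbf T^\lambda\|^2\le(C\eta)^k$. Hence $\|\mathbf T^\lambda\|^8\le(C\eta)^{3k}\beta$, and it suffices to prove that
$$\beta\le(C\eta\,\zeta^{1/104})^k. \tag{5.3}$$

Let $\mathcal C$ be the event that at least $k/4$ disjoint pairs of paths collide at times strictly between $0$ and $\ell$. Put $\omega(z)=\Pr_\pi(z^\pi\in\mathcal C)$, so that $\omega(z^\pi)=\omega(z)$. Split $K$ according to $\mathcal C$, and apply the Cauchy–Schwarz inequality to each part. This gives
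$$\beta\le2\,\mathrm E[K^21_{\mathcal C^c}]+2\,\mathrm E[K^2\omega].$$
Bound $K^2$ by Lemma 5.1, retaining the condition $x,y\in X_k$.

Call a component of $\tau$ of size two a *couple*. If more than $k/16$ indices are outside couples, then $c\le k/2-k/96$. All such maps together contribute at most $(C\eta)^k(k/n)^{k/96}$. For each remaining $\tau$, we bound two probabilities under the tilt.

First, a couple fails to collide with probability at most $\ell^2/m$. Indeed, $\mathrm E\kappa_{ij}^2\ge1/n$, while the part of this expectation without a collision is at most $(\ell/m)(\ell/n)$. If $x,y\in X_k$ and $\mathcal C$ fails, then at least $k/8$ couples fail to collide. This has probability at most $C^km^{-k/8}$.

Secondly, suppose that $z^\pi\in\mathcal C$. A colliding pair $\{i,j\}$ of $z^\pi$ involves the indices $i$, $j$, $a=\pi(i)$ and $b=\pi(j)$. Each index is involved in at most two of the disjoint pairs. So at least $k/8$ pairs involve only indices in couples. Each of these shares a couple with at most twelve others. We can therefore select $s=\lceil k/104\rceil$ pairs, no two of which involve the same couple.

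Specify the indices $i,j,a,b$ and the collision time $t$ for each selected pair. The probability that $\pi$ takes the specified values is at most $(e/k)^{2s}$. The $s$ collisions are then independent.

For one of them, let $E=A_1\cup\dots\cup A_t$, which is nonempty and proper. The starts $x_a$ and $x_b$ must agree outside $E$. This has probability $m_E/n$ unless $a$ and $b$ form a couple. The positions of $z_i$ and $z_j$ at time $t$ must agree on $E$. Given the first event, this has probability $1/m_E$ unless the couple of $j$ contains $i$, $a$ or $b$. Summing over $i,j,a,b$ gives at most
$$(k+k^2m_E/n)\,k\,(6+k/m_E)\le12k^3\zeta .$$
The union bound now shows that the tilted expectation of $\omega$ is at most
$$\frac1{s!}\Big(\frac ek\Big)^{2s}(12\ell k^3\zeta)^s\le C^k\zeta^{k/104}.$$
Since $\sum_\tau\mathrm E\kappa_\tau\le(C\eta)^k$ and $\zeta\le3$, these estimates prove (5.3). □

**6. Structure for composed covers.** Now suppose that $w$ has a pivot. Let $t$ be least such that $(A_1,\dots,A_t)$ is a cover. Then $(A_t,\dots,A_\ell)$ is also a cover. Write $\mathbf T'$ and $\mathbf T''$ for their operators. Since $\mathbf P_{A_t}$ is idempotent, $\mathbf T=\mathbf T''\mathbf T'$.

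Apply Theorem 5.1 to $\mathbf T'$ and Lemma 5.1 to $\mathbf T''$. By (3.1), (3.2) and Lemma 3.1, for $1\le k\le n/2$,
$$\|f_k\|^2\le\binom nk\|\mathbf T''\Pi_k\|^2\max_{\lambda_1=n-k}\|\mathbf T'^{\lambda}\|^2\le(C\zeta^{1/416})^k. \tag{6.1}$$

For the rest of this section $k$ is fixed. If $M$ is a perfect matching of $[k]$, let $\mathbf N^{\otimes M}$ act as $\mathbf N$ on each pair of arguments in $M$. Put $\mathbf Y=\sum_M\Pi_k\mathbf N^{\otimes M}\Pi_k$, which is zero for odd $k$.

LEMMA 6.1. *We have $\|n^{k/2}\mathbf T\Pi_k-\mathbf Y\|\to0$. If $k=2j$, then $\|\mathbf Y\|^2\to(k-1)!!\,r^j$.*

PROOF. First consider one cover. Join two paths if they use the same class in some round. Both $g$ and $\tilde g$ are multiplicative over the components of this graph, and $\tilde g$ vanishes on a single path. Thus
$$\tilde g(z)=\sum_M\prod_{\{i,i'\}\in M}\tilde g(z_i,z_{i'})$$
whenever the graph is a perfect matching.

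On the complementary event, Lemma 5.1 bounds the squared difference between the two sides by a constant times $\sum_\tau\kappa_\tau$. Maps with fewer than $k/2$ components contribute $O(n^{-(k+1)/2})$ to its expectation. For the other maps, paths in different couples must be joined, which has tilted probability $O(1/m)$. Conditioning on the endpoints gives
$$\Big\|\mathbf A_k-\sum_M\mathbf A_2^{\otimes M}\Big\|=o(n^{-k/4}).$$

Apply this to $\mathbf T'$ and to the transpose of $\mathbf T''$. Since $H_k\subseteq H_2^{\otimes M}$ for every $M$, we obtain
$$\mathbf T\Pi_k=\sum_{M,M'}\Pi_k(\mathbf T''\Pi_2)^{\otimes M'}(\mathbf T'\Pi_2)^{\otimes M}\Pi_k+o(n^{-k/2}).$$
Both $\mathbf T'\Pi_2$ and $\mathbf T''\Pi_2$ are combinations of the $u_Au_B^\top$, with coefficients $O(n^{-1/2})$.

Regard $u_A$ as a symmetric $\Omega\times\Omega$ matrix. Its norm is $1$, and its absolute row sums show that its spectral norm is $O(m^{-1/2})$. Take tensor products of such vectors along $M$ and along $M'$. Their inner product is a product of traces, one for each cycle of $M\cup M'$. If $M\ne M'$, some cycle has length at least four, so the inner product tends to zero. Only the terms with $M=M'$ remain, and Theorem 4.1 gives the first assertion.

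The matrix $\sum_M\mathbf N^{\otimes M}$ is the sum of $\psi\psi^\top$ over $(k-1)!!\,r^j$ tensor products $\psi$ of the $v_I$. We have just seen that these are asymptotically orthonormal. Under the probability distribution $\psi^2$, different pairs are independent and each argument is uniform. So the restriction $\psi^\circ$ of $\psi$ to $X_k$ satisfies $\|\psi-\psi^\circ\|^2\le k^2/n$.

Since $\partial_i\psi=0$, the Cauchy–Schwarz inequality gives $\|\partial_i\psi^\circ\|^2\le k\|\psi-\psi^\circ\|^2$. Lemma 3.1 now shows that $\|\psi-\Pi_k\psi\|\to0$, which proves the second assertion. □

Define
$$Z(\sigma)=\frac n2\operatorname{tr}(\mathbf N\sigma^{-1})=\frac n2\sum_I\langle\sigma v_I,v_I\rangle .$$
This is a centred, weighted count of the pairs that share a $([d]\setminus I)$-class both before and after $\sigma$.

LEMMA 6.2. *Under the uniform distribution, all moments of $Z$ converge to those of $G$.*

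PROOF. Put $V_I=\sqrt n\,v_I$ and $b_I=n/m_I$, so that $m\le b_I\le n/m$. The matrix $V_I$ has zero diagonal and zero row sums. Its entries are $O(b_I^{-1/2})$, and its absolute row sums are $O(b_I^{1/2})$.

Decompose $\Omega^{2j}$ into orbits of $\mathrm{Sym}(\Omega)$. This gives
$$\mathrm EZ^j=2^{-j}\sum_F\frac{\Sigma_F^2}{n(n-1)\cdots(n-v+1)} .$$
Here $F$ runs over the loopless multigraphs with $j$ numbered, directed edges, each marked by a closed set, and with no isolated vertex. The number of vertices of $F$ is $v$. The quantity $\Sigma_F$ is the sum, over injective placements of the vertices in $\Omega$, of the product of the corresponding entries of the $V_I$.

We claim that $\Sigma_F=O(n^{v/2})$, and that $\Sigma_F=o(n^{v/2})$ unless $F$ is a disjoint union of double edges. If $F$ has a vertex of degree one, then the zero row sums express $-\Sigma_F$ as a sum of such quantities with $v-1$ vertices. The claim follows by induction in this case.

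Otherwise every component contains a cycle. Take absolute values, drop injectivity, and consider a component with $v'$ vertices and $e'$ edges. Choose a spanning tree that minimizes $\prod b_I$. Use row sums for its edges and entrywise bounds for the others. One edge outside the tree cancels the factor of a tree edge on its cycle, by minimality. The component therefore contributes
$$O\big(n(n/m)^{(v'-2)/2}m^{-(e'-v')/2}\big)=O\big(n^{v'/2}m^{-(e'-2)/2}\big).$$
This proves the claim.

For a union of double edges, noninjective placements are negligible. So $\Sigma_F/n^{j/2}$ tends to $1$ if the marks agree on each double edge, and to $0$ otherwise. For even $j$ there are $(j-1)!!\,(2r)^{j/2}$ graphs of the first kind. Hence $\mathrm EZ^j\to(j-1)!!\,(r/2)^{j/2}$ for even $j$, and $\mathrm EZ^j\to0$ for odd $j$. □

Let $h_j$ be the monic Hermite polynomials for variance $r/2$, so that $\sum_jh_j(G)/j!=\exp(G-r/4)$.

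THEOREM 6.1. *If $k$ is odd, then $\|f_k\|\to0$. If $k=2j$, then $\|f_k\|^2\to(r/2)^j/j!$ and $\|f_k-h_j(Z)/j!\|\to0$.*

PROOF. Let $\mathbf B$ be an operator on $H_k$ that commutes with $S_k$. By Lemma 3.1, (3.2) and Schur orthogonality, the function $\operatorname{tr}(\mathbf B\sigma^{-1})$ has squared norm $\{1+o(1)\}\|\mathbf B\|^2/\binom nk$. Thus (3.1) and Lemma 6.1 give
$$f_k(\sigma)=\binom nkn^{-k/2}\operatorname{tr}(\mathbf Y\sigma^{-1})+o(1)$$
in $L^2$. They also give the stated limits of the norms.

Let $k=2j$. On $\mathbb R^{\Omega^k}$ we have $\operatorname{tr}(\mathbf N^{\otimes M}\sigma^{-1})=(2Z/n)^j$. By Lemma 3.1, inserting $\Pi_k$ selects the component in stratum $k$. Hence $j!\,f_k$ differs by $o(1)$ from the component of $Z^j$ in stratum $k$.

Lower powers of $Z$ lie in lower strata, so this is also the component of $h_j(Z)$ in stratum $k$. Its squared norm tends to $j!\,(r/2)^j$. By Lemma 6.2, so does $\|h_j(Z)\|^2$. The other components of $h_j(Z)$ therefore tend to zero. □

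**7. Structure in the high strata.** The bound (6.1) is not useful when $k$ is comparable with $n$. Here we use instead the fact that a cover averages in every direction. Matrices in this section are complex, and inequalities between them refer to the positive semidefinite order.

Let $\mathbf S_b$ project $(\mathbb C^q)^{\otimes b}$ onto the symmetric tensors. Its rank $N_b$ is at most $(b+1)^q$. By Schur's lemma,
$$\mathbf S_b=N_b\int(uu^*)^{\otimes b}\,du, \tag{7.1}$$
where $u$ is a uniform unit vector.

LEMMA 7.1. *If $\rho_1,\dots,\rho_b$ are positive semidefinite with average $\bar\rho$, then*
$$\mathbf S_b(\rho_1\otimes\cdots\otimes\rho_b)\mathbf S_b\le N_b\,\bar\rho^{\otimes b}.$$

PROOF. By continuity, assume that $\bar\rho$ is invertible. Since $(\bar\rho^{-1/2})^{\otimes b}$ commutes with $\mathbf S_b$, we may then assume that $\bar\rho$ is the identity. The left side is positive semidefinite, with trace $N_b\int\prod_iu^*\rho_iu\,du$. This is at most $N_b$, by the inequality of arithmetic and geometric means. □

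LEMMA 7.2. *Let $w$ be a cover. For $q\ge1$, put $h=\sum_{i>q}\lambda_i$ and $\Lambda=(m+1)^{qn/m}$. Then*
$$\dim\lambda\,\|\mathbf T^\lambda\|^2\le\min\Big\{e^{\ell n},\ \binom nhe^{2\ell h}\Lambda^{\ell+1}\Big\}.$$

PROOF. By (5.1) with $k=n$, we have $f\le e^{\ell n}$. So $\|f\|^2\le e^{\ell n}$, which gives the first bound.

Let $\alpha$ consist of the first $q$ rows of $\lambda$, and let $\nu$ consist of the rest. Place $h$ distinguishable markers on distinct units, and a copy of $\mathbb C^q$ on every other unit. This defines the module
$$\bigoplus_{x\in X_h}(\mathbb C^q)^{\otimes(\Omega\setminus x)}.$$
Condition on the paths of the markers. The chain then acts on the tensors as a product $\mathbf R=\mathbf R_\ell\cdots\mathbf R_1$, where $\mathbf R_t$ symmetrizes the unmarked factors in each $A_t$-class. In any one round, the product of the ranks of these symmetrizers is at most $\Lambda$. In particular, $\operatorname{rank}\mathbf R\le\Lambda$.

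By (7.1), $\mathbf R_1\mathbf R_1^*$ is at most $\Lambda$ times an average of tensor products $\bigotimes_\omega\rho_\omega$ over the unmarked units. Here $\rho_\omega$ is positive semidefinite, has trace one, and is constant on each $A_1$-class. Define it on the marked units too, keeping these properties.

Consider a class in the next round, with $b$ units of which $b'$ are unmarked. The average of $\rho_\omega$ over its unmarked units is at most $b/b'$ times the average over all its units, and $(b/b')^{b'}\le e^{b-b'}$. By Lemma 7.1, the round therefore replaces each $\rho_\omega$ by its class average, at a total cost of at most a factor $\Lambda e^h$. After all the rounds, $\rho_\omega$ has been averaged in every direction and no longer depends on $\omega$. Thus
$$\mathbf R\mathbf R^*\le\Lambda^\ell e^{\ell h}\int\rho^{\otimes(n-h)},$$
for some probability distribution on positive semidefinite matrices $\rho$ of trace one.

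Let $p_1\ge\dots\ge p_q$ be the eigenvalues of $\rho$. On the Schur–Weyl component of type $\alpha$, the largest eigenvalue of $\rho^{\otimes(n-h)}$ comes from the highest weight. It is
$$\prod_ip_i^{\alpha_i}\le\prod_i\Big(\frac{\alpha_i}{n-h}\Big)^{\alpha_i}\le\frac{\prod_i\alpha_i!}{(n-h)!}\le\frac1{\dim\alpha}.$$
The map $\mathbf R$ respects these components. Using its rank, we see that its squared norm on type $\alpha$ is at most $\Lambda^{\ell+1}e^{\ell h}/\dim\alpha$.

The $(y,x)$-block of $\mathbf T$ is $p(x,y)$ times an average of such maps $\mathbf R$. By (5.1), $\sum_{x,y}p(x,y)^2\le e^{\ell h}$. By the branching rule, the part of the whole module of type $\alpha$ contains $W_\lambda$ at least $\dim\nu$ times. Hence
$$\dim\nu\,\|\mathbf T^\lambda\|^2\le\Lambda^{\ell+1}e^{2\ell h}/\dim\alpha .$$
Finally, splitting a standard tableau after row $q$ shows that $\dim\lambda\le\binom nh\dim\alpha\dim\nu$. □

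THEOREM 7.1. *If $w$ has a pivot and $0<c<1$, then $\sum_{k\ge cn}\|f_k\|^2\to0$.*

PROOF. Take $q=\lfloor\sqrt m\rfloor$, so that $\Lambda=e^{o(n)}$. Let $\lambda$ have level at least $cn$, with $\mathbf T^\lambda\ne0$. Then $W_\lambda$ has a nonzero vector fixed by a Young subgroup with at most $n/m$ orbits. So $\lambda$ has at most $n/m$ rows.

The product of the hook lengths in row $i$ is therefore at most $\lambda_i!\exp\{O(n\log m/m)\}$. Every hook below row $q$ has length at most $2n/q$. The hook length formula gives
$$\dim\lambda\ge e^{-o(n)}\,\frac{n!}{\lambda_1!\cdots\lambda_q!\,h!}\Big(\frac{hq}{2en}\Big)^h. \tag{7.2}$$
Also,
$$\dim\lambda\,\|\mathbf T^\lambda\|^2\le\frac{(\dim\lambda\,\|\mathbf T'^\lambda\|^2)(\dim\lambda\,\|\mathbf T''^\lambda\|^2)}{\dim\lambda}. \tag{7.3}$$

If $h>n/\sqrt{\log m}$, then (7.2) shows that $(\log\dim\lambda)/n\to\infty$. By Lemma 7.2, the numerator in (7.3) is at most $e^{2\ell n}$.

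If $h\le n/\sqrt{\log m}$, then Lemma 7.2 shows that the numerator is at most $e^{o(n)}$. In (7.2), the last factor is at least $e^{-2n/q}$. The multinomial coefficient is at least $(n+1)^{-q-1}(n/\lambda_1)^{n-h}$, which is at least $e^{cn-o(n)}$.

In both cases (7.3) is at most $e^{-cn+o(n)}$, uniformly in $\lambda$. There are only $e^{O(\sqrt n)}$ partitions of $n$. □

**8. The whole chain.** We now combine the three ranges of strata.

PROOF OF THEOREM 2.1(b) AND (c). By (6.1), there are $c\in(0,1/2)$ and $k_0$ such that $\|f_k\|^2\le2^{-k}$ whenever $k_0\le k\le cn$ and $m$ is large. Together with Theorems 6.1 and 7.1, this gives
$$\mathrm Ef^2\to\sum_j\frac{(r/2)^j}{j!}=e^{r/2}.$$
For $2J\ge k_0$, it also gives
$$\limsup\Big\|f-\sum_{j\le J}\frac{h_j(Z)}{j!}\Big\|^2\le2^{-2J}.$$
By Lemma 6.2, $Z$ converges in law to $G$. The Hermite series for $\exp(G-r/4)$ converges in $L^2$, so letting $J\to\infty$ proves (b).

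Since $f$ is bounded in $L^2$, it follows that $\Delta\to\frac12\mathrm E|e^{G-r/4}-1|$. For $r>0$, this is the distance between two normal distributions with variance $r/2$ whose means differ by $r/2$. That distance is $2\Phi(\sqrt{r/8})-1$, and the formula also holds for $r=0$. □

**9. Summary.** Every fixed chain of randomizations on a large lattice can be evaluated from the order of its rounds. Without a pivot, it is asymptotically singular with respect to complete randomization. With a pivot, its only lasting defects come from the closed sets. Each closed set contributes one source in the stratum for pairs, and multiplies the limiting second moment of the density by $\sqrt e$.

For rounds along lines, two sweeps through the directions in the same order suffice, and no shorter chain does. A sweep followed by its reverse is not enough, although it can produce every permutation.

Our constants depend on the length of the chain. It remains to find estimates that are uniform in $d$, and to determine the rate of convergence when there is no closed set.
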